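\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Roman{maintheorem}}
\newtheorem{theorem}{Theorem}[part]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\Int}{\mathcal{I}}
\newcommand{\Conf}{\mathcal{C}}
\newcommand{\Park}{\mathcal{P}}
\newcommand{\Hyb}{\mathcal{H}}
\newcommand{\Zeta}{\widehat{\zeta}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dinv}{dinv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\bounce}{bounce}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\adj}{adj}

\title{A Zeta Map for Tamari Intervals}
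\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The zeta map of $q,t$-Catalan combinatorics is a bijection on Dyck paths that turns $(\dinv,\area)$ into $(\area,\bounce)$. Ceballos, Fang and M\"uhle asked for an analogue on the intervals of the Tamari lattice, where the role of the area is played by the length $\dist$ of a longest chain. In this article, we construct one. We define a bounce statistic on Tamari intervals, and we give an explicit bijection that turns $(\dinv,\dist)$ into $(\dist,\bounce)$ and recovers the classical zeta map on one-element intervals. The bijection passes through a family of sandpile configurations. As a consequence, we obtain an analogue for Tamari intervals of Haglund's bounce formula.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The $q,t$-Catalan polynomial is the Hilbert series of the alternating diagonal harmonics in two sets of variables. It counts Dyck paths by either of the pairs of statistics $(\dinv,\area)$ and $(\area,\bounce)$, and the zeta map $\zeta$ is the bijection that carries the first pair to the second~\cite{Hag}.

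For three sets of variables, Bergeron and Pr\'eville-Ratelle proposed to replace Dyck paths by the intervals $[\mu,\nu]$ of the Tamari lattice~\cite{BPR,PR}. Their model comes with two statistics. The \emph{distance} $\dist[\mu,\nu]$ is the length of a longest chain from $\mu$ to $\nu$, and $\dinv[\mu,\nu]$ is the dinv of the upper path $\nu$. The first is order-theoretic, while the second ignores both the order and the lower path, so it is far from clear that they are even equidistributed. At the end of their article on the Steep-Bounce zeta map, Ceballos, Fang and M\"uhle asked for a third statistic or for a zeta map on Tamari intervals~\cite[Discussion]{CFM}.

In this article, we construct such a zeta map. Let $\Int_n$ be the set of intervals in the Tamari lattice on Dyck paths with $2n$ steps. We define a statistic $\bounce$ on $\Int_n$ by a direct rule on plane forests (Construction~\ref{con:bounce}), and we prove the following result.

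\begin{maintheorem}[The zeta map on Tamari intervals]\label{thm:zeta}
For every $n>0$, there is an explicit bijection $\Zeta\colon\Int_n\to\Int_n$ such that
\[
\dist\Zeta(I)=\dinv(I)\qquad\text{and}\qquad\bounce\Zeta(I)=\dist(I)
\]
for all $I\in\Int_n$. In particular, $\dinv$, $\dist$ and $\bounce$ are equidistributed on $\Int_n$.
\end{maintheorem}

The construction does not use the involution principle, and both $\Zeta$ and its inverse can be computed in polynomial time. The classical theory is visible inside it. Write $\hat0$ and $\hat1$ for the least and greatest elements of the Tamari lattice, and $\overline{\nu}$ for the mirror image of a Dyck path $\nu$.

\begin{maintheorem}\label{thm:classical}
For every Dyck path $\nu$, we have
\[
\Zeta[\nu,\nu]=\bigl[\hat0,\overline{\zeta(\nu)}\bigr].
\]
Moreover, there is a bijection $\mu\mapsto\mu^\dagger$ on Dyck paths with $2n$ steps such that $\dist[\mu,\hat1]=\area(\mu^\dagger)$ and $\bounce[\mu,\hat1]$ is Haglund's bounce of $\mu^\dagger$.
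\end{maintheorem}

The bounce of an interval is a sum of $n$ nonnegative integers, which we call its \emph{ranks}. Let $n_x(I)$ be the number of ranks of $I$ that equal $x$. These numbers play the role of the side lengths of the bounce path. Haglund's formula counts the Dyck paths with a given bounce path, and it has the following counterpart. We write $(t;t)_m=(1-t)\cdots(1-t^m)$ and
\begin{equation}\label{eq:Z}
Z(z_0,z_1,\ldots)=\sum_{n_0,n_1,\ldots}\ \prod_{x\geq0}\frac{(-z_x)^{n_x}\,t^{\,n_x(n_x-1)+n_xn_{x+1}}}{(t;t)_{n_x}},
\end{equation}
where the sum runs over finitely supported sequences of nonnegative integers.

\begin{maintheorem}\label{thm:formula}
We have
\[
1+\sum_{n>0}\sum_{I\in\Int_n}t^{\dist(I)}\prod_{x\geq0}z_x^{n_x(I)}=\frac{Z(tz_0,z_1,z_2,\ldots)}{Z(z_0,z_1,z_2,\ldots)}.
\]
For a composition $(n_0,\ldots,n_r)$ of $n$, the number of $I\in\Int_n$ with $n_x(I)=n_x$ for $0\leq x\leq r$ is
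\[
\prod_{x=0}^{r}\frac{n_{x-1}}{\sigma_x}\binom{\sigma_x}{n_x},
\]
where $\sigma_x=n_{x-1}+2n_x+n_{x+1}$, $n_{-1}=1$ and $n_{r+1}=0$.
\end{maintheorem}

Together with a formula of Carlsson and Mellit, this shows that the joint distribution of $\dist$ and $\bounce$ is symmetric (Corollary~\ref{cor:symmetry}). For $n\leq4$, the triple $(\dist,\dinv,\bounce)$ reproduces the trigraded Hilbert series of the alternating harmonics. For $n=5$ it is not symmetric in all three statistics. We therefore answer the question about the zeta map, but not the question about a fully symmetric third statistic.

Our map passes through a family of \emph{parking configurations}. These are sorted $G$-parking functions in the sense of Postnikov and Shapiro~\cite{PS}, where $G$ ranges over chains of cliques, and our elementary moves are steps of Dhar's burning algorithm~\cite{Dhar}. Sandpiles and their level were related to the shuffle theorem in~\cite{DDILLV}. The encoding of intervals from which we start is a form of the decomposition of Bousquet-M\'elou, Fusy and Pr\'eville-Ratelle~\cite{BFP}, and combinatorial formulas for the distance are due to Pons~\cite{Pons} and to Chau et al.~\cite{Stable}. Le Mogne and Pons~\cite{LP} study the two known statistics for triangular partitions and settle the case of two rows. The recent bijections exchanging area and dinv~\cite{BHLY,Haw} concern single Dyck paths, and we do not use them. On the algebraic side, Ercan has given counterexamples to conjectures of Haiman in three or more sets of variables~\cite{Ercan}. None of our results depends on a conjecture about these modules.

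This article has three parts. The first introduces the objects and their statistics. The second gives two different bijections between intervals and parking configurations. The third composes them and proves the theorems above. An appendix contains the facts about the Tamari order that we need.

\part{Intervals and Configurations}

Throughout, $\NN=\{0,1,2,\ldots\}$.

\section{Tamari Intervals}

\subsection{Dyck Paths and Plane Forests}

An \emph{area word} is a finite sequence $w=w_1\cdots w_n$ in $\NN$ that is either empty or satisfies $w_1=0$ and $w_{i+1}\leq w_i+1$ for all $i<n$. It is \emph{prime} if it contains exactly one $0$. Every area word is a concatenation of prime ones in a unique way. We set
\[
\area(w)=w_1+\cdots+w_n,\qquad\dinv(w)=\#\bigl\{i<j : w_i-w_j\in\{0,1\}\bigr\}.
\]

We identify a Dyck path with the area word whose $i$-th letter is the number of full cells between the path and the diagonal in row $i$. We also identify it with the plane forest whose nodes, numbered $1,\ldots,n$ in left-to-right prefix order, have depths $w_1,\ldots,w_n$. The trees of the forest correspond to the prime factors of the word. Reflecting the forest gives the mirror image of the path.

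In terms of forests, a cover relation of the \emph{Tamari lattice} takes a node together with its subtree and makes it the last child of the sibling immediately to its left. Here the roots count as siblings. Thus $\hat0$ has area word $00\cdots0$, and $\hat1$ has area word $01\cdots(n-1)$.

We write $w+1$ for the word obtained by adding $1$ to each letter of $w$.

\begin{lemma}\label{lem:cycle}
Let $U$ and $w$ be area words, and suppose that $U$ has $e$ prime factors. Then
\[
\dinv\bigl(0\,(w+1)\,U\bigr)=\dinv(Uw)+e.
\]
\end{lemma}
\begin{proof}
A letter $u$ of $U$ and a letter $x$ of $w$ contribute on the right when $u-x\in\{0,1\}$, and on the left when $x+1-u\in\{0,1\}$. These conditions are equivalent. The initial $0$ contributes once for each $0$ in $U$.
\end{proof}

\subsection{Weighted Forests}

\begin{definition}
A \emph{weighted forest} is a plane forest with a weight $k(v)\in\NN$ on each node, such that
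\[
k(v)\leq s(v):=\sum_{u\text{ child of }v}\bigl(k(u)+1\bigr)\qquad\text{for every node }v.
\]
\end{definition}

Given an interval $[\mu,\nu]$, let $k(v)$ be the number of proper descendants of $v$ in $\nu$ that, in $\mu$, are roots or have a parent smaller than $v$. The next statement is essentially known~\cite{BFP,Pons}, and we prove it in Appendix~\ref{app}.

\begin{proposition}\label{prop:encoding}
The map $[\mu,\nu]\mapsto(\nu,k)$ is a bijection from $\Int_n$ to the set of weighted forests with $n$ nodes, and $\dist[\mu,\nu]=\sum_vk(v)$.
\end{proposition}

From now on we identify intervals with weighted forests, and we write $\Int$ for the set of all weighted forests, including the empty one. The interval $[\nu,\nu]$ has all weights $0$. In $[\hat0,\nu]$, the weight of a node is its number of proper descendants.

\subsection{The Bounce Statistic}

\begin{construction}\label{con:bounce}
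Let $F$ be a weighted forest. Proceeding from the roots to the leaves, we hand each node $v$ a word of length $k(v)+1$. Every root receives a word consisting of zeros. A node $v$ that has received its word does the following.
\begin{enumerate}
\item It removes the first letter and keeps it as its \emph{rank} $\rho(v)$.
\item It appends $s(v)-k(v)$ copies of the letter $\rho(v)+1$.
\item It cuts the resulting word, which has length $s(v)$, into consecutive pieces and hands them to its children from left to right.
\end{enumerate}
We define $\bounce(F)=\sum_v\rho(v)$.
\end{construction}

By induction, the word received by a node of rank $\ell$ consists of at least one letter $\ell$, followed by a possibly empty run of letters $\ell+1$. No letter $0$ is ever appended, and every letter is eventually removed. Hence
\[
c(F):=\sum_{v\text{ root of }F}\bigl(k(v)+1\bigr)
\]
is the number of nodes of rank $0$.

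\begin{example}\label{ex:running}
The interval $[0100,0121]$ has weights $(2,1,0,0)$. Its nodes receive the words $000$, $00$, $0$ and $1$. It has $\dinv=2$, $\dist=3$ and $\bounce=1$.
\end{example}

\section{Parking Configurations}

\subsection{Sources and Levels}

A \emph{configuration} $g$ is a finite multiset of pairs $(x,f)\in\NN^2$, called \emph{particles}. We call $x$ the \emph{site} and $f$ the \emph{load} of the particle. When we speak of subsets of $g$, we distinguish repeated particles. Two particles are \emph{adjacent} if their sites differ by at most $1$. For a set $B$ of particles, $\adj_B(x)$ denotes the number of particles of $B$ at the sites $x-1$, $x$ and $x+1$.

A \emph{source} is a finitely supported function $p\colon\NN\to\NN$.

\begin{definition}
A configuration $g$ is \emph{$p$-parking} if its particles can be ordered so that each particle $(x,f)$ satisfies
\[
f<p(x)+\#\{\text{earlier particles adjacent to it}\}.
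\]
We call such an order \emph{valid}, and we write $\Park(p)$ for the set of $p$-parking configurations. The \emph{level} of $g\in\Park(p)$ is
\[
\lev_p(g)=\#\{\text{unordered adjacent pairs in }g\}+\sum_{(x,f)\in g}\bigl(p(x)-1-f\bigr).
\]
The \emph{height} $\hgt(g)$ is the sum of the sites of its particles.
\end{definition}

We omit the index of $\lev$ when the source is understood. Note that $\Park(0)$ contains only the empty configuration.

Let $\delta_x$ be the indicator function of the site $x$, with $\delta_x=0$ for $x<0$. For integers $a$ and $b$, let $\langle a,b\rangle$ be the indicator function of $\{x\in\NN: a\leq x\leq b\}$. We set
\[
\alpha_x=\delta_{x-1}+\delta_x,\qquad\beta_x=\delta_x+\delta_{x+1}=\alpha_{x+1}.
\]
For a word $w$, we write $\alpha_w=\sum_i\alpha_{w_i}$, $\beta_w=\sum_i\beta_{w_i}$ and $p(w)=\sum_ip(w_i)$. These sources are tied to dinv by
\begin{equation}\label{eq:dinv}
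\dinv(w)=\sum_{i<j}\alpha_{w_i}(w_j)=\sum_{i<j}\beta_{w_j}(w_i).
\end{equation}

A \emph{parking configuration} is an element of $\Conf=\Park(\delta_0)$. We write $\Conf_n$ for the set of those with $n$ particles, and $c(g)$ for the number of particles of $g$ at site $0$.

\begin{lemma}\label{lem:burn}
The union of two $p$-parking subsets of a configuration $g$ is $p$-parking. If $B\subseteq g$ is $p$-parking, then $g$ is $p$-parking if and only if $g\setminus B$ is $(p+\adj_B)$-parking. In that case,
\[
\lev_p(g)=\lev_p(B)+\lev_{p+\adj_B}(g\setminus B).
\]
\end{lemma}
\begin{proof}
Let $B$ and $B'$ be $p$-parking. List $B$ in a valid order, and then $B'\setminus B$ in the order inherited from a valid order of $B'$. No particle loses an earlier neighbor, so this is a valid order of $B\cup B'$. Taking $B'=g$, we see that $g$ is $p$-parking if and only if it has a valid order that begins with $B$. This is the second claim. For the levels, note that $\adj_B$ accounts for the adjacent pairs with exactly one member in $B$.
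\end{proof}

\subsection{Tests and Scans}

To \emph{test} a site $x$ in a configuration, we look for a particle $(x,0)$. If there is one, then we remove one copy and say that the test \emph{succeeds}. Otherwise we lower every load at site $x$ by $1$ and say that the test \emph{fails}.

\begin{lemma}\label{lem:test}
For every source $p$, testing $x$ is a bijection
\[
\Park(p+\delta_x)\longrightarrow\Park(p)\sqcup\Park(p+\alpha_x+\beta_x).
\]
A failed test lands in the first set and preserves the level. A successful test lands in the second set and lowers the level by $p(x)$.
\end{lemma}
\begin{proof}
Lowering both the source and all loads at $x$ by $1$ affects neither the valid orders nor the level. This settles the first case. For the second, apply Lemma~\ref{lem:burn} to the source $p+\delta_x$ and $B=\{(x,0)\}$. This set has level $p(x)$, and $\delta_x+\adj_B=\alpha_x+\beta_x$.
\end{proof}

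Let $J=\{x\in\NN: a\leq x\leq b\}$. A \emph{downward scan} of $J$ tests the sites of $J$ once each in decreasing order, and stops at the first success. An \emph{upward scan} does the same in increasing order. A scan \emph{finds} $x$ if it stops with a success at $x$, and it \emph{fails} if all its tests fail.

\begin{corollary}\label{cor:scan}
The downward and the upward scan of $J$ are, respectively, bijections
\begin{align*}
\Park\bigl(p+\langle a,b\rangle\bigr)&\longrightarrow\Park(p)\sqcup\bigsqcup_{x\in J}\Park\bigl(p+\alpha_x+\langle a,x+1\rangle\bigr),\\
\Park\bigl(p+\langle a,b\rangle\bigr)&\longrightarrow\Park(p)\sqcup\bigsqcup_{x\in J}\Park\bigl(p+\langle x-1,b\rangle+\beta_x\bigr).
\end{align*}
A failed scan preserves the level, and a scan that finds $x$ lowers it by $p(x)$. The two scans fail on the same configurations.
\end{corollary}
\begin{proof}
When the downward scan reaches $x$, the source is $p+\langle a,x-1\rangle+\delta_x$. Apply Lemma~\ref{lem:test} and use $\langle a,x-1\rangle+\beta_x=\langle a,x+1\rangle$. The upward scan is symmetric. Either scan fails exactly when no particle of load $0$ has its site in $J$.
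\end{proof}

To undo a downward scan that found $x$, we insert $(x,0)$ and add $1$ to the loads at the sites of $J$ larger than $x$. To undo a failed scan, we add $1$ to the loads at all sites of $J$.

\part{Two Bijections between Intervals and Configurations}

In this part we relate $\Int_n$ and $\Conf_n$ in two ways. Under the first bijection, the level of a configuration corresponds to dinv. Under the second, it corresponds to the distance.

\section{From Dinv to Level}

\subsection{Sliding a Word through a Configuration}

Fix a source $p$ and an integer $k\geq0$. Consider the following sets, in which $w$ ranges over area words and $|w|$ is its length:
\begin{align*}
\mathcal{A}(p,k)&=\bigl\{(w,g): |w|\geq k,\ g\in\Park(p+\alpha_w)\bigr\},\\
\mathcal{B}(p,k)&=\bigl\{(w,g): |w|=k,\ g\in\Park(p+\delta_0+\beta_w)\bigr\}.
\end{align*}
The \emph{content} of a pair $(w,g)$ is the multiset formed by the letters of $w$ and the sites of the particles of $g$. Its \emph{energy} is $p(w)+\dinv(w)+\lev(g)$, where the level is taken with respect to the indicated source.

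The following construction is the main step of this article.

\begin{construction}[Slide]\label{con:slide}
Let $(w,g)\in\mathcal{A}(p,k)$ with $|w|=m$, and set $w_0=-1$.
\begin{enumerate}
\item In $g$, undo a failed scan of $\{0,\ldots,w_m+1\}$. Then, for $j=m,m-1,\ldots,k+1$, undo a downward scan of $\{0,\ldots,w_{j-1}+1\}$ that found $w_j$, and delete the letter $w_j$.
\item Now use the convention $w_{k+1}=0$. For $j=k,k-1,\ldots,1$, let
\[
J=\{x\in\NN: w_{j+1}-1\leq x\leq w_{j-1}+1\},
\]
computed from the current word. Undo a downward scan of $J$ that found $w_j$, perform an upward scan of $J$, and replace $w_j$ by the site that it finds.
\end{enumerate}
\end{construction}

\begin{proposition}\label{prop:slide}
The slide is a bijection from $\mathcal{A}(p,k)$ to $\mathcal{B}(p,k)$ that preserves content and energy.
\end{proposition}
\begin{proof}
For $0\leq j\leq k$, let $\Hyb_j$ be the set of pairs $(w,g)$ in which $w$ is an area word of length $k$ and $g$ is parking for the source
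\[
p+\alpha_{w_1\cdots w_j}+\langle w_{j+1}-1,\,w_j+1\rangle+\beta_{w_{j+1}\cdots w_k}.
\]
Here again $w_0=-1$ and $w_{k+1}=0$. We define the energy on $\Hyb_j$ using this source. Since $w_1=0$, we have $\Hyb_0=\mathcal{B}(p,k)$. Every move exchanges a letter for a particle at the corresponding site, so the content is preserved throughout.

We first show that step (1) is an energy-preserving bijection $\mathcal{A}(p,k)\to\Hyb_k$, by describing its inverse. Suppose that $w$ is an area word with last letter $y$, where $y=-1$ if $w$ is empty, and that $g$ has source $p+\alpha_w+\langle0,y+1\rangle$. For $|w|=k$, such pairs are exactly the elements of $\Hyb_k$. The set $\{0,\ldots,y+1\}$ consists of the letters that may be appended to $w$, and we scan it downward. By Corollary~\ref{cor:scan}, a failure leaves the source $p+\alpha_w$, and then we stop. If the scan finds $x$, then we append $x$ to $w$. The source becomes $p+\alpha_{wx}+\langle0,x+1\rangle$, so we can repeat. The level has dropped by $p(x)+\alpha_w(x)$, which by \eqref{eq:dinv} is the increase of $p(w)+\dinv(w)$. The process ends because each success removes a particle. Since each scan is a bijection, every element of $\mathcal{A}(p,k)$ is reached exactly once.

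We now show that the move with index $j$ in step (2) is an energy-preserving bijection $\Hyb_j\to\Hyb_{j-1}$. Fix all letters except $x=w_j$, and put
\[
a=w_{j+1}-1,\qquad b=w_{j-1}+1,\qquad p'=p+\alpha_{w_1\cdots w_{j-1}}+\beta_{w_{j+1}\cdots w_k}.
\]
The values of $x$ that give an area word are exactly those in $J=\{x\in\NN:a\leq x\leq b\}$. The sources in $\Hyb_j$ and $\Hyb_{j-1}$ are
\[
p'+\alpha_x+\langle a,x+1\rangle\qquad\text{and}\qquad p'+\langle x-1,b\rangle+\beta_x,
\]
respectively. By Corollary~\ref{cor:scan}, the pairs $(x,g)$ of either kind are in bijection with the configurations in $\Park(p'+\langle a,b\rangle)$ on which the scans of $J$ do not fail. The move is the composition of these two bijections, so it preserves $p'(x)+\lev(g)$. By \eqref{eq:dinv}, the energy differs from this quantity by a term that depends only on the fixed letters.
\end{proof}

If the energy is ignored, then Proposition~\ref{prop:slide} relates two continued fractions whose coefficients count labeled trees. Expansions of this kind were studied by Bouttier and Guitter~\cite{BG}.

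\subsection{Grafting}

A \emph{state} is a pair $(W,g)$, where $W$ is an area word and $g\in\Park(\alpha_W)$. Its \emph{size} is the total number of letters and particles, and its \emph{type} is the list of the lengths of the prime factors of $W$. The \emph{type} of a weighted forest is the list of the numbers $k(v)+1$ for its roots $v$, from left to right.

A pair $(d,k)\in\NN^2$ is \emph{admissible} for a type if the type has at least $d$ entries and its last $d$ entries have sum at least $k$.

\begin{construction}[Graft]\label{con:graft}
Let $(d,k)$ be admissible for the type of a weighted forest or of a state.
\begin{enumerate}
\item In a weighted forest, attach the last $d$ trees to a new root of weight $k$, and move the resulting tree to the front.
\item In a state $(W,g)$, write $W=Uw$, where $w$ consists of the last $d$ prime factors. Slide $(w,g)\in\mathcal{A}(\alpha_U,k)$ to obtain $(w',g')\in\mathcal{B}(\alpha_U,k)$, and return $(W',g')$ with $W'=0\,(w'+1)\,U$.
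\end{enumerate}
\end{construction}

The pair $(W',g')$ is a state because $\alpha_{W'}=\delta_0+\beta_{w'}+\alpha_U$. In both cases, the type loses its last $d$ entries and gains the first entry $k+1$.

\begin{lemma}\label{lem:graft}
Every weighted forest with $n+1$ nodes arises by a graft from a unique weighted forest with $n$ nodes and a unique admissible pair. The same holds for states of sizes $n+1$ and $n$.
\end{lemma}
\begin{proof}
In a forest, the first root determines $d$ and $k$. We delete it and move its subtrees to the end.

Let $(W',g')$ be a state of positive size. The word $W'$ is not empty, because no nonempty configuration is $0$-parking. Its first prime factor therefore gives a unique decomposition $W'=0\,(w'+1)\,U$ with area words $w'$ and $U$. Put $k=|w'|$. By Proposition~\ref{prop:slide}, the pair $(w',g')$ is the slide of a unique $(w,g)\in\mathcal{A}(\alpha_U,k)$. The required state is $(Uw,g)$, and $d$ is the number of prime factors of $w$.
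\end{proof}

\begin{construction}\label{con:Phi}
Let $F\in\Int_n$. Take the unique sequence of $n$ grafts that builds $F$ from the empty forest, and apply the same sequence to the empty state. The result is an element of $\mathcal{A}(0,0)$. Its slide consists of the empty word and a configuration in $\Conf_n$, which we denote by $\Phi(F)$.
\end{construction}

\begin{theorem}\label{thm:Phi}
The map $\Phi\colon\Int_n\to\Conf_n$ is a bijection, and
\[
\lev\Phi(F)=\dinv(F),\qquad\hgt\Phi(F)=\dist(F).
\]
\end{theorem}
\begin{proof}
A forest and a state built by the same grafts have the same type, so the same sequences of grafts are admissible on both sides. By Lemma~\ref{lem:graft}, we obtain a bijection $F\mapsto(W,g)$ from weighted forests to states of the same size. We claim that
\[
\dinv(F)=\dinv(W)+\lev(g),\qquad\dist(F)=\area(W)+\hgt(g).
\]
Both identities hold for the empty objects. Apply a graft $(d,k)$ to a type with $d+e$ entries. By Lemma~\ref{lem:cycle}, $\dinv(F)$ increases by $e$. In the state, the slide preserves the energy
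\[
\alpha_U(w)+\dinv(w)+\lev(g)=\dinv(Uw)-\dinv(U)+\lev(g).
\]
Passing from $Uw'$ to $0\,(w'+1)\,U$ then increases dinv by $e$, again by Lemma~\ref{lem:cycle}. This proves the first identity. In the second, both sides increase by $k$, because the slide preserves the content and we then raise $k$ letters by $1$.

Finally, the set of all states is $\mathcal{A}(0,0)$, and $\mathcal{B}(0,0)$ is a copy of $\Conf$. The theorem follows from Proposition~\ref{prop:slide}.
\end{proof}

\begin{example}\label{ex:Phi}
The interval of Example~\ref{ex:running} is built by the grafts $(0,0)$, $(0,0)$, $(1,1)$ and $(2,2)$. The first three produce the states $(0,\emptyset)$, $(00,\emptyset)$ and $(010,\emptyset)$. In the fourth, step (1) of the slide gives $(01,\{(0,0)\})$, and step (2) gives $(00,\{(1,0)\})$. The last state is thus $(011,\{(1,0)\})$, and the final slide yields
\[
\Phi[0100,0121]=\{(0,0),(1,0),(1,0),(1,1)\}.
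\]
This configuration has level $2$ and height $3$.
\end{example}

\section{From Level to Distance}

We now show that configurations and weighted forests share a second recursive structure. It removes the particles at site $0$ on one side, and the nodes of rank $0$ on the other. Recall that $c$ counts these particles and these nodes, respectively.

\begin{definition}
Let $X$ be $\Conf$ or $\Int$. A \emph{ladder} over $X$ is a possibly empty sequence $(h_1,X_1),\ldots,(h_r,X_r)$ in $\NN\times X$ such that $h_1=0$ and
\[
h_{i+1}\leq h_i+c(X_i)+1\qquad\text{for }1\leq i<r.
\]
\end{definition}

\subsection{Configurations and Ladders}

\begin{lemma}\label{lem:cluster}
For $a\in\NN$, there is a bijection $g\mapsto(g^+,g^-)$ from $\Park(a\delta_0+\delta_1)$ to the set of pairs with $g^+\in\Conf$ and $g^-\in\Park\bigl((a+c(g^+))\delta_0\bigr)$. It satisfies $\lev(g)=\lev(g^+)+\lev(g^-)$. The sites of $g$ are those of $g^-$ together with those of $g^+$ raised by $1$.
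\end{lemma}
\begin{proof}
Put $p=a\delta_0+\delta_1$. By Lemma~\ref{lem:burn}, there is a largest $p$-parking subset $B$ of $g$ all of whose sites are positive. It can be found by adding particles greedily. Lowering its sites by $1$ gives a configuration $g^+\in\Conf$ of the same level. Let $\theta=p+\adj_B$, so that $\theta(0)=a+c(g^+)$.

By maximality of $B$, every particle of $g\setminus B$ at a site $x>0$ has load at least $\theta(x)$. Subtract $\theta(x)$ from each such load, and call the resulting version of $g\setminus B$ the configuration $g^-$. Then $g\setminus B$ is $\theta$-parking if and only if $g^-$ is $\theta(0)\delta_0$-parking, and their levels agree. Lemma~\ref{lem:burn} now gives the stated properties.

Conversely, $g^+$ determines $B$ and $\theta$. Add $\theta(x)$ to the loads of $g^-$ at each site $x>0$, and adjoin $B$. The result is $p$-parking by Lemma~\ref{lem:burn}. Its largest $p$-parking subset at positive sites is $B$, since in a valid order of a larger one, the first particle $(x,f)$ outside $B$ would have $f<\theta(x)$.
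\end{proof}

\begin{construction}\label{con:confladder}
Let $g\in\Conf$. Test site $0$ repeatedly, updating the source as in Lemma~\ref{lem:test}, until the source is $0$. Suppose that the $i$-th success occurs when the source is $(h_i+1)\delta_0$. The source then becomes $(h_i+2)\delta_0+\delta_1$. Apply Lemma~\ref{lem:cluster}, record $(h_i,g_i)$ with $g_i=g^+$, and continue testing in $g^-$.
\end{construction}

\begin{proposition}\label{prop:confladder}
Construction~\ref{con:confladder} is a bijection from $\Conf$ to the set of ladders over $\Conf$. If $g$ corresponds to $(h_1,g_1),\ldots,(h_r,g_r)$, then
\[
\lev(g)=\sum_{i=1}^r\bigl(h_i+\lev(g_i)\bigr),
\]
and the sites of $g$ are $r$ zeros together with the sites of the $g_i$ raised by $1$.
\end{proposition}
\begin{proof}
By Lemmas~\ref{lem:test} and~\ref{lem:cluster}, recording one pair is a bijection from the nonempty elements of $\Park(a\delta_0)$ to the triples $(h,g^+,g^-)$ with
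\[
0\leq h<a,\qquad g^+\in\Conf,\qquad g^-\in\Park\bigl((h+c(g^+)+2)\delta_0\bigr).
\]
It splits the level as $h+\lev(g^+)+\lev(g^-)$. Start with $a=1$ and iterate. The number of particles decreases each time, and the bounds on the successive values of $h$ are those that define a ladder.
\end{proof}

\subsection{Weighted Forests and Ladders}

Let $F$ be a weighted forest. Its nodes of rank $0$ form a plane forest $F^0$ that contains all roots of $F$. For a node $v$ of $F^0$, let $m(v)$ be the size of its subtree in $F^0$. If $v$ has children in $F^0$, let $v^*$ be the last of them.

The word received by $v$ consists of $m(v)$ zeros followed by some number $b(v)$ of ones. The children of $v$ of rank $1$ lie to the right of those of rank $0$, and they receive words consisting of ones. Their subtrees form a possibly empty weighted forest $F_v$. The rank in $F$ of a node of $F_v$ is therefore one more than its rank in $F_v$.

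The edges from $v$ to $v^*$ divide $F^0$ into paths, which we call \emph{branches} and read from top to bottom.

\begin{lemma}\label{lem:rankzero}
The map $F\mapsto\bigl(F^0,b,(F_v)_v\bigr)$ is a bijection from $\Int$ to the set of plane forests $F^0$ with a number $b(v)\in\NN$ and a weighted forest $F_v$ at each node, such that every branch $v_1,\ldots,v_\ell$ satisfies
\begin{equation}\label{eq:branch}
b(v_1)=0,\qquad b(v_i)\leq b(v_{i+1})+c(F_{v_i})\quad\text{for }2\leq i\leq\ell,
\end{equation}
where $b(v_{\ell+1})=0$. Moreover, $k(v)=m(v)-1+b(v)$ for every node $v$ of $F^0$.
\end{lemma}
\begin{proof}
The formula for $k(v)$ expresses the length of the word received by $v$. Among the pieces that $v$ hands out, only the one for $v^*$ can contain both zeros and ones. Hence $b$ vanishes at the top of each branch, and
\[
s(v)=m(v)-1+b(v^*)+c(F_v),
\]
where $b(v^*)$ is read as $0$ if $v$ is a leaf of $F^0$. The inequality $k(v)\leq s(v)$ thus becomes $b(v)\leq b(v^*)+c(F_v)$, which is automatic at the top of a branch.

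Conversely, given such data, attach the trees of $F_v$ as the rightmost subtrees of $v$, and define $k(v)$ by the stated formula. The same computation shows that this is a weighted forest. By induction from the roots, each node $v$ of $F^0$ receives $m(v)$ zeros followed by $b(v)$ ones, and the roots of $F_v$ receive only ones. We therefore recover the given data.
\end{proof}

\begin{construction}\label{con:forestladder}
Let $F\in\Int$. On each branch $v_1,\ldots,v_\ell$ of $F^0$, reverse the data by setting
\[
F'_{v_i}=F_{v_{\ell+1-i}},\qquad b'(v_i)=b(v_{\ell+2-i})\qquad\text{for }1\leq i\leq\ell.
\]
List the nodes $u_1,\ldots,u_r$ of $F^0$ in prefix order, visiting roots and children \emph{from right to left}. Let $a_i$ be the depth of $u_i$. Return the sequence of pairs
\[
(h_i,F_i)=\bigl(a_i+b'(u_i),\,F'_{u_i}\bigr).
\]
\end{construction}

\begin{proposition}\label{prop:forestladder}
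Construction~\ref{con:forestladder} is a bijection from $\Int$ to the set of ladders over $\Int$. If $F$ corresponds to $(h_1,F_1),\ldots,(h_r,F_r)$, then
\[
\dist(F)=\sum_{i=1}^r\bigl(h_i+\dist(F_i)\bigr),
\]
and the ranks of $F$ are $r$ zeros together with the ranks of the $F_i$ raised by $1$.
\end{proposition}
\begin{proof}
The reversal is invertible, and it turns \eqref{eq:branch} into
\begin{equation}\label{eq:reversed}
b'(v_1)=0,\qquad b'(v_{i+1})\leq b'(v_i)+c(F'_{v_i})\quad\text{for }1\leq i<\ell.
\end{equation}
The word $a_1\cdots a_r$ is an arbitrary area word and determines $F^0$. The branches are its maximal runs with $a_{i+1}=a_i+1$. Inside a run, the inequality in \eqref{eq:reversed} is equivalent to $h_{i+1}\leq h_i+c(F_i)+1$. If a run begins at position $i+1$, then $h_{i+1}=a_{i+1}\leq a_i\leq h_i$. Since also $h_1=0$, the output is a ladder.

In both cases we have
\[
a_{i+1}=\min(h_{i+1},a_i+1).
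\]
Conversely, given a ladder, this rule and $a_1=0$ define an area word. The numbers $b'(u_i)=h_i-a_i$ are nonnegative and vanish at the beginning of each run, so they satisfy \eqref{eq:reversed}. With Lemma~\ref{lem:rankzero}, this proves bijectivity.

The statement on ranks was observed above. Finally, $\sum_v(m(v)-1)$ and $\sum_ia_i$ both count the pairs of a node of $F^0$ and a proper ancestor of it, and $b$ and $b'$ have the same sum. The weights of the nodes of $F^0$ therefore add up to $\sum_ih_i$.
\end{proof}

\begin{theorem}\label{thm:Psi}
There is a bijection $\Psi\colon\Conf_n\to\Int_n$ such that $\dist\Psi(g)=\lev(g)$ and the multiset of ranks of $\Psi(g)$ is the multiset of sites of $g$. In particular, $\bounce\Psi(g)=\hgt(g)$.
\end{theorem}
\begin{proof}
We use induction on $n$, sending the empty configuration to the empty forest. Let $g$ have the ladder $(h_i,g_i)_i$. Each $g_i$ has fewer particles than $g$, so $\Psi(g_i)$ is defined and $c(\Psi(g_i))=c(g_i)$. Hence $(h_i,\Psi(g_i))_i$ is a ladder over $\Int$, and we let $\Psi(g)$ be the corresponding weighted forest. The inverse is defined in the same way. The statements on distance and ranks follow by comparing Propositions~\ref{prop:confladder} and~\ref{prop:forestladder}.
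\end{proof}

\part{The Zeta Map on Tamari Intervals}

\section{The Main Theorem}

We define
\[
\Zeta=\Psi\circ\Phi\colon\Int_n\longrightarrow\Int_n.
\]

\begin{proof}[Proof of Theorem~\ref{thm:zeta}]
By Theorems~\ref{thm:Phi} and~\ref{thm:Psi}, the map $\Zeta$ is a bijection with
\[
\dist\Zeta(I)=\lev\Phi(I)=\dinv(I),\qquad\bounce\Zeta(I)=\hgt\Phi(I)=\dist(I).\qedhere
\]
\end{proof}

The map $\Phi$ consists of $O(n^2)$ scans and undone scans, and $\Psi$ computes $O(n)$ ladders. Both directions of $\Zeta$ thus take polynomial time.

\begin{example}
The configuration of Example~\ref{ex:Phi} has a ladder with the single entry $(0,g_1)$, where $g_1=\{(0,0),(0,0),(0,1)\}$. The ladder of $g_1$ is $(0,\emptyset),(1,\emptyset),(1,\emptyset)$, so $\Psi(g_1)$ has area word $011$ and weights $(2,0,0)$. Placing it below a root of weight $0$, we obtain
\[
\Zeta[0100,0121]=[0111,0122].
\]
The image has weights $(0,2,0,0)$ and ranks $(0,1,1,1)$, hence distance $2$ and bounce $3$.
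\end{example}

\section{Recovering the Classical Zeta Map}

We recall the classical notions from~\cite[Chapter~3]{Hag}. List the nodes of a forest $\nu$ as $v_1,\ldots,v_n$ by increasing depth, and from left to right within each depth. Let $d_i$ be the number of children of $v_i$, and let $d_0$ be the number of roots. Written with north and east steps,
\[
\zeta(\nu)=N^{d_0}E\,N^{d_1}E\cdots N^{d_{n-1}}E.
\]
The mirror image $\overline{\zeta(\nu)}$ corresponds to the convention of Haglund and Loehr~\cite{HL}.

For a Dyck path with $2n$ steps, put $j_0=0$. As long as $j_i<n$, let $j_{i+1}$ be the height of its $(j_i+1)$-st east step. Haglund's bounce of the path is $\sum_{i\geq1}(n-j_i)$.

\begin{proof}[Proof of Theorem~\ref{thm:classical}]
Undoing a graft deletes the first root and moves its subtrees to the end. The grafts that build $[\nu,\nu]$ therefore create the nodes in the order $v_n,\ldots,v_1$, and they are $(d_n,0),\ldots,(d_1,0)$.

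In the corresponding states, all letters and all sites are $0$. The slide in the graft $(d_i,0)$ adds $1$ to every load and inserts $d_i$ particles of load $0$. The final slide does the same with $d_0$ particles. Thus $\Phi[\nu,\nu]$ has $d_i$ particles of load $i$ for each $i$. If $f_1\leq\cdots\leq f_n$ are its loads, then $f_j$ is the abscissa of the $j$-th north step of $\zeta(\nu)$.

In Construction~\ref{con:confladder}, all the configurations $g_j$ are empty. The $j$-th success comes after $f_j$ failures and $j-1$ successes, so $h_j=j-1-f_j$. Hence $h_1\cdots h_n$ is the area word of $\zeta(\nu)$. Inverting Construction~\ref{con:forestladder} gives $a_j=h_j$ and $b=0$. The resulting forest is $\overline{\zeta(\nu)}$, and the weight of each node is its number of proper descendants. This proves the first statement.

The forest of $[\mu,\hat1]$ is a path, and its weights are subject only to $k(n)=0$ and $k(v)\leq k(v+1)+1$. These conditions say exactly that the numbers $v+k(v)$ are the heights of the east steps of a Dyck path, which we call $\mu^\dagger$. Its area is $\sum_vk(v)$.

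Suppose that the node $j_i+1$ receives a word consisting only of letters $i$, as is the case for $i=0$. This word has length $k(j_i+1)+1=j_{i+1}-j_i$. So the nodes $j_i+1,\ldots,j_{i+1}$ have rank $i$, and the next node receives only letters $i+1$. By induction, exactly $n-j_i$ nodes have rank at least $i$. Summing over $i\geq1$ proves the second statement.
\end{proof}

\section{A Bounce Formula}

For a source $p$, put
\[
P_p=\sum_{g\in\Park(p)}t^{\lev(g)}\prod_{(x,f)\in g}z_x,\qquad Z_p=Z\bigl(t^{p(0)}z_0,t^{p(1)}z_1,\ldots\bigr).
\]
Quotients like $Z_p/Z$ are familiar from Reineke's work on noncommutative Hilbert schemes~\cite{Rei}. The product in Theorem~\ref{thm:formula} is of the kind found by Bousquet-M\'elou and Chapuy for profiles of embedded trees~\cite{BMC}.

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
By Theorem~\ref{thm:Psi}, the left-hand side of the first formula is $P_{\delta_0}$. Lemma~\ref{lem:test} gives
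\begin{equation}\label{eq:rec}
P_{p+\delta_x}=P_p+z_xt^{p(x)}P_{p+\alpha_x+\beta_x}.
\end{equation}
Together with $P_0=1$, this determines all $P_p$, by induction on the degree in the $z_x$ and then on $\sum_xp(x)$.

The series $Z_p$ also satisfy \eqref{eq:rec}. Indeed, in $Z_{p+\delta_x}-Z_p$ each term of \eqref{eq:Z} acquires the factor $t^{n_x}-1$. Replacing $n_x$ by $n_x+1$, this factor cancels the new sign and the new factor in the denominator, and the exponent of $t$ increases by $p(x)+n_{x-1}+2n_x+n_{x+1}$, with $n_{-1}$ read as $0$ here. Hence $P_p=Z_p/Z$, which proves the first formula.

For the second, set $t=1$ in \eqref{eq:rec} and $z_x=0$ for $x>r$. The solution is then $P_p=\prod_x(1+V_x)^{p(x)}$, where
\[
V_x=z_x\varphi_x(V),\qquad\varphi_x(v)=(1+v_{x-1})(1+v_x)^2(1+v_{x+1}),
\]
and all variables with index outside $\{0,\ldots,r\}$ are $0$. By Good's inversion formula~\cite{Good}, the required coefficient of $1+V_0$ is the coefficient of $\prod_yv_y^{n_y}$ in
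\[
(1+v_0)\prod_x\varphi_x(v)^{n_x}\cdot\det\Bigl(\delta_x(y)-(\alpha_x+\beta_x)(y)\,\frac{v_y}{1+v_y}\Bigr)_{0\leq x,y\leq r}.
\]
The product in front of the determinant is $\prod_y(1+v_y)^{\sigma_y}$. Since $\binom{\sigma_y-1}{n_y-1}=\frac{n_y}{\sigma_y}\binom{\sigma_y}{n_y}$, the coefficient equals
\[
\prod_y\frac1{\sigma_y}\binom{\sigma_y}{n_y}\cdot\det\bigl(\sigma_y\delta_x(y)-(\alpha_x+\beta_x)(y)\,n_y\bigr)_{0\leq x,y\leq r}.
\]
The last matrix is the reduced Laplacian of the path $-1,0,\ldots,r$, rooted at $-1$, in which the arc from $x$ to a neighbor $y$ has weight $n_y$. There is only one spanning tree directed toward the root. By the matrix-tree theorem, the determinant is $\prod_xn_{x-1}$.
\end{proof}

We record one consequence. Consider the finite multisets of pairs $(m_i,a_i)\in\NN\times\{1,2\}$, listed so that the $m_i$ weakly decrease and, among equal $m_i$, the $a_i$ weakly increase. Summing over all of them, set
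\[
K(u_1,u_2)=\sum\frac{\prod_i(-z\,q^{m_i}u_{a_i})\prod_{i<j}t^{\max(0,\;2-m_i+m_j+\chi(a_i>a_j))}}{\prod_e(t;t)_e}.
\]
Here $e$ runs over the multiplicities of the distinct pairs, and $\chi$ is $1$ on true statements and $0$ on false ones. A special case of the formula of Carlsson and Mellit~\cite[Theorem~A]{CM} states that $K$ is $\sum_n(-z)^n\nabla^3e_n\bigl[X/((1-q)(1-t))\bigr]$, evaluated at $X=u_1+u_2$. In particular, $K$ is symmetric in $q$ and $t$, and also in $u_1$ and $u_2$.

\begin{corollary}\label{cor:symmetry}
The polynomial
\[
\sum_{I\in\Int_n}q^{\bounce(I)}t^{\dist(I)}=\sum_{I\in\Int_n}q^{\dist(I)}t^{\dinv(I)}
\]
is symmetric in $q$ and $t$.
\end{corollary}
\begin{proof}
The equality is Theorem~\ref{thm:zeta}. Put $z_x=zq^x$, so that the polynomial is the coefficient of $z^n$ in $Z_{\delta_0}/Z$. The denominator is $K(1,0)$, which is symmetric.

Let $\gamma_x=\delta_{x-2}+2\delta_{x-1}+2\delta_x+\delta_{x+1}$, and let $L$ be the coefficient of $u$ in $K(1,u)=K(u,1)$. These two expressions give
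\[
L=\frac{-z}{1-t}\sum_{x\geq0}q^xZ_{\gamma_x}=\frac{-z}{1-t}\sum_{x\geq0}q^xZ_{\gamma_{x+1}}.
\]
Subtracting $q$ times the second sum from the first yields $(1-q)(1-t)L=-zZ_{\gamma_0}$. Since $\gamma_0=\alpha_0+\beta_0$, the recurrence \eqref{eq:rec} for $Z_p$ shows that $Z_{\delta_0}=Z-(1-q)(1-t)L$. So the numerator is symmetric as well.
\end{proof}

\section{The Three Statistics Together}

The following table lists the polynomial $\sum_{\mu\leq\nu}q^{\dist[\mu,\nu]}r^{\bounce[\mu,\nu]}$ for each upper path $\nu$ with $n=4$. It is computed directly from Construction~\ref{con:bounce}, and $s_\lambda$ stands for the Schur polynomial $s_\lambda(q,r)$.
\[
\begin{array}{c|c|l||c|c|l}
\nu&\dinv&\text{polynomial}&\nu&\dinv&\text{polynomial}\\\hline
0123&0&s_6+s_{41}+s_{31}&0001&3&s_1\\
0012&1&s_3+s_{11}&0101&3&s_2+s_{11}\\
0112&1&s_4+qr^3+q^2r&0111&3&s_3\\
0122&1&s_5+qr^2+q^2r^2+q^3r&0010&4&s_1\\
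0011&2&s_2&0110&4&s_2\\
0120&2&s_3+s_{11}&0100&5&s_1\\
0121&2&s_4+s_{21}&0000&6&1
\end{array}
\]
By the branching rule for Schur polynomials, we obtain
\[
\sum_{I\in\Int_4}q^{\dist(I)}t^{\dinv(I)}r^{\bounce(I)}=(s_6+s_{41}+s_{31}+s_{111})(q,t,r).
\]
For $n=2$ and $n=3$, the corresponding sums are $s_1(q,t,r)$ and $(s_3+s_{11})(q,t,r)$. These are the Hilbert series of the alternating harmonics in three sets of variables; see~\cite{BPR,BCP}.

The symmetry in all three variables does not persist. For $n=5$, the upper paths with $\dinv=4$ are
\[
00011,\quad00111,\quad00120,\quad01201,\quad01120,\quad01121,\quad01221.
\]
The value $(\dist,\bounce)=(2,1)$ occurs once for each of $00111$, $00120$, $01201$ and $01120$. The value $(1,2)$ occurs once for each of the first three of these. Neither occurs elsewhere in the list, so the two counts are $4$ and $3$.

\section*{Discussion}

We close with three questions that this article leaves open.

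\medskip\noindent
\textbf{A fully symmetric third statistic.}
The statistic $\bounce$ has the expected joint distribution with $\dist$ for every $n$. Construction~\ref{con:bounce} treats disjoint subtrees independently, whereas $\dinv$ compares nodes across them. Can the rule be modified so that all three statistics become jointly symmetric? This would answer the question about a third statistic raised in~\cite{PR,CFM}.

\medskip\noindent
\textbf{Fuss--Catalan and labeled versions.}
The model of~\cite{BPR} includes $m$-Tamari intervals and labelings of the upper path, and we have not treated them. Proposition~\ref{prop:confladder} uses the fact that site $0$ is adjacent to no site beyond $1$. An extension in which adjacency has a longer range would need a replacement for ladders.

\medskip\noindent
\textbf{A Steep-Bounce version.}
In~\cite{CFM}, the classical zeta map is one case of a bijection between steep pairs and bounce pairs, in which the order of exploration of a tree is governed by a composition. Our grafts follow the reverse breadth-first order. It would be interesting to know whether other orders place $\Zeta$ in a similar family.

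\appendix

\section{Background on the Tamari Order}\label{app}

\begin{proof}[Proof of Proposition~\ref{prop:encoding}]
Give every forest an auxiliary node $0$ of depth $-1$, which is the parent of all roots. Let $\pi_\mu(u)$ be the parent of $u$ in $\mu$. Write $\mu\preceq\nu$ if every ancestor relation of $\mu$ also holds in $\nu$. In that case, with $a_u$ the depth of $u$ in $\nu$, put
\[
D(\mu,\nu)=\sum_{u=1}^n\bigl(a_u-a_{\pi_\mu(u)}-1\bigr).
\]
The summand counts the proper ancestors $v$ of $u$ in $\nu$ with $v>\pi_\mu(u)$. Hence $D(\mu,\nu)=\sum_vk(v)$.

A cover relation $\mu\lessdot\mu'$ preserves the numbering and only adds ancestor relations. So $\mu\leq\nu$ implies $\mu\preceq\nu$. The cover changes a single parent, from a node $y$ to a child $y'$ of $y$ in $\mu$. If $\mu'\preceq\nu$, then it lowers $D$ by $a_{y'}-a_y\geq1$.

Conversely, let $\mu\preceq\nu$ with $\mu\neq\nu$, and let $u$ be the smallest node whose parents in $\mu$ and $\nu$ differ. The two forests agree on the nodes before $u$, and both parents lie on the path from $0$ to $u-1$. On this path, $y=\pi_\mu(u)$ lies strictly above $\pi_\nu(u)$. Let $y'$ be the child of $y$ on the path. Then $y'$ is the sibling immediately to the left of $u$ in $\mu$, and it is an ancestor of $u$ in $\nu$. Moving $u$ below $y'$ gives a cover $\mu\lessdot\mu'\preceq\nu$ that lowers $D$ by exactly $1$. By induction, $\preceq$ is the Tamari order and $\dist=D$.

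It remains to describe the forests $\mu\preceq\nu$ for a fixed $\nu$. Let $T_v$ be the set of nodes in the subtree of $v$ in $\nu$. It is an interval of integers, and the restriction of $\mu$ to $T_v$ is a plane forest with $k(v)+1$ roots. No edge of $\mu$ joins the sets $T_u$ of two different children $u$ of $v$. The restriction of $\mu$ to $T_v\setminus\{v\}$ is therefore the concatenation of its restrictions to these sets, and it has $s(v)$ roots. To extend it to $T_v$, we choose an initial segment of these roots as the children of $v$. Every segment is allowed, and the choice is recorded by the number $k(v)\in\{0,\ldots,s(v)\}$ of roots left over. Proceeding from the leaves of $\nu$ to its roots gives the bijection.
\end{proof}

\end{document}
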